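# The positive mass theorem and extensions of closed G₂-structures with SU(2)-symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We relate the positivity of an SU(2)-invariant closed G₂-form to the scalar curvature of hypersurfaces in the orbit space. This gives a formula for the flux of the form in terms of the mass of an asymptotically flat 3-manifold. The positive mass theorem then obstructs the extension of closed G₂-structures from the boundary, and the obstruction is sharp in the adiabatic limit. The extension problem without symmetry remains open.

**Contents.** 1. Introduction. 2. General properties of invariant G₂-structures. 3. Hypersurfaces, scalar curvature and conformal changes. 4. Scalar-flat hypersurfaces and the mass formula. 5. Solutions to the extension problem.

## 1. Introduction

A closed G₂-structure is a closed 3-form on a 7-manifold that lies at each point in the open GL(7,ℝ)-orbit with stabilizer G₂. On open manifolds such forms obey Gromov's h-principle [EM]. Coclosed G₂-structures obey an h-principle on closed manifolds too [CN], and Mayther proved relative h-principles for several other closed stable forms [M]. These methods do not apply to closed G₂-structures. For instance, it is unknown whether S⁷ carries one (see [FF]).

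Donaldson [D] posed the corresponding boundary problem: which boundary data extend to a closed G₂-structure? Chihara [C1] studied it for SO(3)-invariant cobordisms with a coassociative fibration. He reduced it to geometry on a 3-manifold and showed that the cobordism relation is irreflexive. The links between invariant stable forms, three-dimensional gravity and the ADM formalism are due to Herfray, Krasnov and Scarinci [HKS] and to Chihara [C2].

We do not solve Donaldson's problem in general. We treat extensions invariant under a free action of G = SU(2), and find an obstruction that persists when the formal conditions and the monotonicity of the induced metrics both hold. We allow any topology for the extension and assume no fibration.

Let e¹, e², e³ be a left-invariant coframe of G with deⁱ = −eʲ∧eᵏ. Throughout, (i,j,k) is a cyclic permutation of (1,2,3), and eʲᵏ = eʲ∧eᵏ. For y ∈ ℝ³ put r = |y| and σ = r⁻³ Σ yᵢ dyⱼ∧dyₖ. Fix 0 < a < b and R > 0, and set

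$$\Omega=\{(s,y): a\le s\le b,\ |y|\le R\}.$$

We call the faces s = a, s = b and r = R its *bottom*, *top* and *side*. Let N be a neighbourhood of ∂Ω in Ω, and let κ(s,r) be a function on N such that κσ is smooth. On G × N consider the closed form

$$\varphi_\kappa=\sum_i dy_i\wedge d(s^2e^i)+d(\kappa\,\sigma). \tag{1}$$

For κ = r³/3 this is the flat G₂-structure of ℍ × ℝ³.

An *invariant extension* of φ_κ is a compact connected 7-manifold M with corners, together with a free G-action and an invariant closed G₂-structure φ. We require a neighbourhood of ∂M to be equivariantly identified with a neighbourhood of G × ∂Ω, with φ = φ_κ there.

**Theorem 1.1.** *Suppose that φ_κ has an invariant extension M. Then M is equivariantly diffeomorphic to G × Ω, and for every s₀ ∈ [a,b]*

$$\max_{a\le s\le b}\big(\kappa(s,R)-4R\,(s-s_0)^2\big)>0. \tag{2}$$

*More precisely, there is a complete, scalar-flat, asymptotically flat metric on ℝ³ with the following property. For r ≥ R it has the form u⁴Σdyᵢ², where a ≤ u ≤ b and u → s₀ at infinity, and its mass 𝔪 satisfies*

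$$\int_{r=R}\kappa(u,R)\,\sigma\;>\;8\pi\,\mathfrak m+4\int_{r\ge R}|\nabla u|^2\,dy. \tag{3}$$

Call κ *admissible* if the smooth function λ = r⁻²∂κ/∂r is positive on N. The second theorem shows that the sign of κ on the side decides the problem in the adiabatic limit.

**Theorem 1.2.** *Let κ be admissible. For all sufficiently small ε > 0, the form φ_{εκ} is a closed G₂-structure near G × ∂Ω, and the following hold.*

1. *It extends to G × Ω as an invariant closed form, and also as an invariant G₂-structure.*
2. *If κ(s,R) > 0 for all s ∈ [a,b], it has an invariant extension.*
3. *If κ(s₀,R) < 0 for some s₀, it has no invariant extension.*

The proof has three ingredients: a scalar curvature formula for hypersurfaces of M/G, a quasilinear version of the conformal change to zero scalar curvature, and the positive mass theorem of Schoen–Yau [SY] and Witten [W].

## 2. General properties of invariant G₂-structures

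We use the following standard facts about a G₂-form φ on a 7-dimensional vector space [HL, D].

* If v and w are linearly independent, then φ(v,w,·) ≠ 0.
* If φ vanishes on a 4-plane C and v ∉ C, then the restriction of v⌟φ to C has non-zero square.
* The restriction ρ of φ to a hyperplane is *definite*: v⌟ρ has rank 4 for every non-zero v in that hyperplane.

Let (M,φ) be an invariant extension and put X = M/G. In a local trivialization of M → X we can write

$$\varphi=c\,e^{123}-\sum A_i\wedge e^{jk}+\sum B_i\wedge e^i+\psi,$$

where c, Aᵢ, Bᵢ and ψ are forms on X of degrees 0, 1, 2 and 3. The equation dφ = 0 means that c is constant, Bᵢ = −dAᵢ and dψ = 0. Since c = 0 near ∂X, we obtain

$$\varphi=-\sum A_i\wedge e^{jk}-\sum dA_i\wedge e^i+\psi,\qquad d\psi=0. \tag{4}$$

A change of trivialization rotates (A₁,A₂,A₃) by an SO(3)-valued function. Hence

$$g=A_1^2+A_2^2+A_3^2$$

is globally defined on X. For the form (1) we have Aᵢ = s²dyᵢ and ψ = d(κσ). Thus g = s⁴δ near ∂X, where δ = Σdyᵢ².

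The monotonicity in the next statement is essentially Chihara's [C1].

**Proposition 2.1.** *The kernel of g is a line field. It is spanned by a vector field ξ, equal to ∂ₛ near ∂X, such that L_ξ g is positive definite on TX/ℝξ.*

*Proof.* Suppose that a non-trivial combination of the Aᵢ vanished at a point. By (4), we would have φ(v,w,·) = 0 for two independent vectors tangent to the orbit. This is impossible, so g has rank 3.

Let ξ span its kernel locally. By (4), φ vanishes on the 4-plane C spanned by ξ and the tangent space of the orbit. Let ξ* be the covector on C that is dual to ξ and vanishes on the orbit. For v ∈ TX we have

$$(v\lrcorner\varphi)|_C=-\sum\big(A_i(v)\,e^{jk}+dA_i(v,\xi)\,\xi^*\wedge e^i\big).$$

Since L_ξAᵢ = ξ⌟dAᵢ, the square of this form is −(L_ξ g)(v,v) ξ*∧e¹²³. It is non-zero for v ∉ ℝξ, so L_ξ g is definite on TX/ℝξ.

Finally, L_{fξ}g = f L_ξ g for every function f. Positivity therefore orients the line field, and near ∂X this orientation is that of ∂ₛ. ∎

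**Proposition 2.2.** *There are coordinates (t,y) ∈ [a,b] × {|y| ≤ R} on X in which ∂ₜ is a positive multiple of ξ. They agree with (s,y) near the bottom and the side. In these coordinates g is a family of metrics gₜ on the ball with the following properties:*

* *∂ₜgₜ > 0;*
* *gₜ = t⁴δ near the bottom and the side;*
* *gₜ = t⁴δ′ near the top, where δ′ is a flat metric equal to δ near r = R.*

*Proof.* The field ξ points inward along the bottom and outward along the top, and it is tangent to the side. Denote its flow by Φ. Let U ⊂ X be the open set of points whose backward orbit reaches the bottom, and let θ: U → [0,∞) be the time needed to reach it.

Choose a 1-form ϑ with ϑ(ξ) = 1 and ϑ = ds near ∂X. The form L_ξϑ annihilates ξ. By compactness and Proposition 2.1 there are constants C, c₀ > 0 with

$$|(L_\xi\vartheta)(w)|\le C\,g(w,w)^{1/2},\qquad g(d\Phi_{-\tau}v,d\Phi_{-\tau}v)\le e^{-2c_0\tau}g(v,v)\quad(\tau\ge0).$$

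The restriction of ϑ to the bottom vanishes. Hence, for v tangent to U,

$$d\theta(v)=\vartheta(d\Phi_{-\theta}v)=\vartheta(v)-\int_0^\theta(L_\xi\vartheta)(d\Phi_{-\tau}v)\,d\tau .$$

It follows that dθ is uniformly bounded on U.

Consequently θ stays bounded along any smooth path of X for as long as the path remains in U. A limit of points of U with bounded θ lies in U. Since X is connected, U = X.

The function θ is now bounded, so every forward orbit reaches the top. The flow identifies X with a region 0 ≤ θ ≤ θ₊(y) over the bottom, where θ₊ = b − a near r = R. Reparametrize the orbits by a function t that equals s near ∂X. The flow from the bottom to the top gives a diffeomorphism f of the ball, equal to the identity near its boundary, and δ′ = f*δ. ∎

In particular, X deformation retracts onto the union of the bottom and the side. We fix a global trivialization of M → X that is the given one near this union. Then (4) holds globally, and M ≅ G × Ω.

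## 3. Hypersurfaces, scalar curvature and conformal changes

Let Y ⊂ X be a hypersurface transverse to ξ. The Aᵢ restrict to an orthonormal coframe of g|_Y, and we orient Y by vol = A₁∧A₂∧A₃. The Levi-Civita connection is given by 1-forms αⁱ on Y satisfying

$$dA_i+\alpha^j\wedge A_k-\alpha^k\wedge A_j=0. \tag{5}$$

Its curvature forms Fⁱ = dαⁱ + αʲ∧αᵏ satisfy ΣAᵢ∧Fⁱ = −½ Scal · vol.

**Proposition 3.1.** *On every hypersurface Y transverse to ξ, the 3-form*

$$\mu=\psi-d\Big(\sum A_i\wedge\alpha^i\Big)+\tfrac12\,\mathrm{Scal}(g|_Y)\,\mathrm{vol} \tag{6}$$

*is a positive multiple of* vol.

*Proof.* Let ρ be the restriction of φ to G × Y. Substitute eⁱ = ηⁱ + αⁱ in (4). The terms linear in the ηⁱ cancel by (5), and we obtain

$$\rho=-\sum A_i\wedge\eta^{jk}+\psi-\sum dA_i\wedge\alpha^i-\sum A_i\wedge\alpha^j\wedge\alpha^k .$$

Since dAᵢ∧αⁱ = d(Aᵢ∧αⁱ) + Aᵢ∧dαⁱ, this reads

$$\rho=-\sum A_i\wedge\eta^{jk}+\mu .$$

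Write μ = ℓ · vol at a given point. If ℓ = 0, the contraction of ρ with the vector dual to A₁ has rank 2. If ℓ < 0, put ζⁱ = ηⁱ/√|ℓ|. Then

$$\rho=\frac{\ell}{2}\Big(\bigwedge_i(A_i+\zeta^i)+\bigwedge_i(A_i-\zeta^i)\Big),$$

which also has contractions of rank 2. As ρ is definite, ℓ > 0. ∎

Near the side, the graph s = u(y) has coframe Aᵢ = u²dyᵢ. Its metric is the conformal change u⁴δ of the Euclidean metric. Writing uᵢ = ∂u/∂yᵢ, we find from (5) that

$$\alpha^i=\frac2u\,(u_j\,dy_k-u_k\,dy_j),\qquad \sum A_i\wedge\alpha^i=-4u*du,\qquad \mathrm{Scal}=-8u^{-5}\Delta u. \tag{7}$$

Here ∗ and Δ = Σ∂ᵢ² are Euclidean.

**Example 3.1.** If Aᵢ = u²dyᵢ on the whole ball, (7) gives μ = ψ + 4|∇u|²dy₁∧dy₂∧dy₃. When u is not constant, μ can be positive although ∫ψ < 0. This can happen even if u is constant near the boundary. Proposition 3.1 on an arbitrary hypersurface therefore gives no lower bound of the form (2), and the hypersurface has to be chosen.

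## 4. Scalar-flat hypersurfaces and the mass formula

Extend the family gₜ of Proposition 2.2 to all t > 0 and y ∈ ℝ³ as follows. Put gₜ = t⁴δ for t ≤ a or r ≥ R, and gₜ = t⁴δ′ for t ≥ b, where δ′ = δ for r ≥ R. For a positive function u on ℝ³ define

$$g^u(y)=g_{u(y)}(y).$$

If a ≤ u ≤ b, then over the ball r ≤ R this is the restriction of g to the graph of u.

We use two known results. The first is the classical theory of Ladyzhenskaya and Ural'tseva ([LU, Chapter 6], [GT, Chapters 11 and 13–15]).

**Theorem 4.1.** *Let aᵖᑫ(y,z) be smooth and uniformly elliptic. Let B(y,z,P) be a polynomial of degree at most two in P with smooth coefficients. On a ball, consider the equations*

$$a^{pq}(y,u)\,u_{pq}+\tau B(y,u,Du)=0,\qquad 0\le\tau\le1,$$

*with a fixed constant boundary value. If their solutions satisfy a common bound for* sup|u|, *then the problem with τ = 1 has a smooth solution. On interior subdomains, the derivatives of a solution are bounded in terms of* sup|u|, *the coefficients and the distance to the boundary.*

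The second is a special case of the positive mass theorem [SY, W].

**Theorem 4.2.** *Let a complete metric on ℝ³ have non-negative scalar curvature. Suppose that outside a compact set it equals u⁴δ, where u is harmonic and u = s₀ + m/r + O(r⁻²) with s₀ > 0. Then its mass 𝔪 = 2s₀m is non-negative.*

**Proposition 4.1.** *For every s₀ ∈ [a,b] there is a smooth function u: ℝ³ → [a,b] such that* Scal(gᵘ) = 0 *and u → s₀ at infinity.*

*Proof.* In local coordinates, the second-order part of the scalar curvature of a metric γ is

$$\gamma^{pm}\gamma^{qn}\big(\partial_p\partial_q\gamma_{mn}-\partial_p\partial_m\gamma_{qn}\big).$$

The remaining terms are quadratic in the first derivatives of γ. Write ġ = ∂ₜgₜ and raise indices with gₜ. Then

$$Qu:=-\frac{u^5}{8}\,\mathrm{Scal}(g^u)=a^{pq}(y,u)\,u_{pq}+B(y,u,Du),$$

where B is a polynomial of degree at most two in Du, and

$$a^{pq}=\frac{u^5}{8}\Big((\operatorname{tr}_g\dot g)\,g^{pq}-\dot g^{pq}\Big).$$

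Since ġ > 0, the matrix aᵖᑫ is positive definite.

By (7), Q is the Laplacian of δ where u is at most slightly larger than a, and also where r is at least slightly smaller than R. It is the Laplacian of δ′ where u is at least slightly smaller than b. We use these two Laplacians to define Q for all real values of u. The resulting operator is uniformly elliptic.

For L > R, consider the equations of Theorem 4.1 on the ball of radius L, with boundary value s₀. On each of the sets {u < a} and {u > b}, a solution satisfies a linear elliptic equation without zeroth-order term. By the maximum principle both sets are empty. Theorem 4.1 now provides a solution u_L of Qu_L = 0 with a ≤ u_L ≤ b.

This solution is harmonic for R ≤ r ≤ L. Comparison with 1/r gives

$$|u_L-s_0|\le (b-a)R/r\qquad(R\le r\le L).$$

By the interior estimates, a subsequence converges locally smoothly as L → ∞. The limit u has the required properties. ∎

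*Proof of Theorem 1.1.* The statement about the diffeomorphism type was proved in Section 2.

Fix s₀ and let u be given by Proposition 4.1. Outside the ball, u is harmonic, so u = s₀ + m/r + O(r⁻²). The metric gᵘ is complete and scalar-flat, and its mass is 𝔪 = 2s₀m.

Let Y ⊂ X be the graph of u over the ball r ≤ R. The form ψ is closed on X and equals d(κσ) near the bottom and the side. Applying Stokes' theorem to the region below Y gives

$$\int_Y\psi=\int_{r=R}\kappa(u,R)\,\sigma .$$

Integrate (6) over Y, using Scal(gᵘ) = 0 and (7). We obtain

$$\int_Y\mu=\int_{r=R}\kappa(u,R)\,\sigma+4\int_{r=R}u\,\partial_ru\;dS .$$

Green's formula on the exterior of the ball reads

$$\int_{r=R}u\,\partial_ru\;dS=-\int_{r\ge R}|\nabla u|^2dy-4\pi s_0m .$$

Combining the last two identities, we arrive at the mass formula

$$\int_{r=R}\kappa(u,R)\,\sigma=\int_Y\mu+8\pi\,\mathfrak m+4\int_{r\ge R}|\nabla u|^2dy. \tag{8}$$

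By Proposition 3.1 the integral of μ is positive. This proves (3).

On each ray from the origin, the Cauchy–Schwarz inequality gives

$$(u|_{r=R}-s_0)^2\le\frac1R\int_R^\infty(\partial_ru)^2\,r^2\,dr .$$

Moreover 𝔪 ≥ 0 by Theorem 4.2. Hence (3) implies

$$\int_{r=R}\big(\kappa(u,R)-4R\,(u-s_0)^2\big)\,\sigma>0 .$$

The integrand is positive at some point, and u takes values in [a,b]. This proves (2). ∎

## 5. Solutions to the extension problem

We first record a positivity criterion for small ε.

**Proposition 5.1.** *Let K ⊂ Ω be compact. Let λ be a continuous positive function on K, and let β = Σβᵢ dyⱼ∧dyₖ have continuous coefficients on K. For all sufficiently small ε > 0, the form*

$$\sum dy_i\wedge d(s^2e^i)+\varepsilon\,\big(\lambda\,dy_1\wedge dy_2\wedge dy_3+ds\wedge\beta\big) \tag{9}$$

*is a G₂-form at every point of G × K.*

*Proof.* Express (9) in the coframe ε^{1/3}dyᵢ, ε^{−1/6}ds, ε^{−1/6}eⁱ. The coefficients of the first sum and of the λ-term do not depend on ε. Those of the last term are O(ε^{1/2}).

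Without the last term we have the standard G₂-form, up to a positive diagonal change of coframe. The claim follows because K is compact and the set of G₂-forms is open. ∎

*Proof of Theorem 1.2.* We have

$$d(\kappa\sigma)=\lambda\,dy_1\wedge dy_2\wedge dy_3+ds\wedge(\partial_s\kappa)\,\sigma ,$$

so φ_{εκ} has the form (9). By Proposition 5.1 it is a closed G₂-structure near G × ∂Ω for small ε.

(1) Any smooth extension of the 2-form κσ to Ω gives an invariant closed extension of φ_{εκ}. Next, extend λ to a positive function on Ω and extend β = (∂ₛκ)σ by a cut-off. For small ε, the form (9) is then an invariant G₂-structure extending φ_{εκ}.

(2) Choose a cut-off function 0 ≤ χ(r) ≤ 1 that equals 1 near r = R. Take its support in a collar so thin that λ is defined there and

$$\int_0^R\chi\lambda\,r^2dr<\kappa(s,R)\qquad\text{for all }s .$$

There is then a unique smooth function c(s) > 0 such that λ₁ = χλ + c(s)(1 − χ) satisfies

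$$\int_0^R\lambda_1r^2dr=\kappa(s,R).$$

For s near a or b, the function λ is defined for all r and satisfies the same integral condition. Interpolating between λ and λ₁ by a cut-off in s gives a positive function λ̃(s,r) on Ω. It equals λ near ∂Ω and still satisfies the integral condition.

Put

$$\tilde\kappa(s,r)=\int_0^r\tilde\lambda(s,\tau)\,\tau^2\,d\tau .$$

Then κ̃σ is smooth on Ω, and κ̃ = κ near ∂Ω. The form φ_{εκ̃} is closed and invariant. By Proposition 5.1 it is a G₂-structure for small ε.

(3) Choose d > 0 such that κ(s,R) < 0 for all s ∈ [a,b] with |s − s₀| ≤ d. Take ε so small that εκ(s,R) < 4Rd² for all s. Then

$$\varepsilon\kappa(s,R)-4R(s-s_0)^2<0\qquad\text{for all }s\in[a,b].$$

By Theorem 1.1, no invariant extension exists. ∎

**Example 5.1.** Let χ(s) be supported in the interior of [a,b], with max χ > R³/3. Put κ = r³/3 near the bottom and the top, and κ = r³/3 − χ(s) near the side. This function is admissible, and case (3) applies. Near the boundary, φ_{εκ} differs from a flat G₂-structure by the exact form −ε d(χσ).

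Both extensions in Theorem 1.2 (1) have Aᵢ = s²dyᵢ. They therefore satisfy the conclusions of Propositions 2.1 and 2.2, with f the identity. We obtain:

**Corollary 5.1.** *There is a germ of an SU(2)-invariant closed G₂-structure along the boundary of S³ × Ω with the following properties. It extends invariantly both as a closed form and as a G₂-structure, in each case with an expanding family of flat transverse metrics. It does not extend to an invariant closed G₂-structure on any compact manifold with a free SU(2)-action.*

We do not know whether the germ of Example 5.1 extends to a non-invariant closed G₂-structure on S³ × Ω. A negative answer would disprove the relative h-principle for closed G₂-structures.
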